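\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\piv}{piv}

\title{The Kahn--Kalai Bound with Constant Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a random set of density
\[(2+o(1))\,q(\cF)\ln(\ell(\cF)/\eps)\]
has a given increasing property $\cF$ with probability at least $1-\eps$. Here $q(\cF)$ is the expectation threshold, $\ell(\cF)$ bounds the sizes of the minimal members of $\cF$, and $o(1)\to0$ as $\ell(\cF)/\eps\to\infty$. The constant $2$ is best possible in this statement. In particular $p_c(\cF)\le(2+o(1))q(\cF)\ln\ell(\cF)$. For this last inequality the best previous constant was about $5.77$, and no constant below $1$ is possible.
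\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

Let $X$ be a finite set, and let $\mu_p$ be the law of the random subset of $X$ that includes each element independently with probability $p$. A family $\cF\subseteq2^X$ is an \emph{increasing property} if it is closed under taking supersets, and is \emph{nontrivial} if it is neither empty nor all of $2^X$. The \emph{threshold} $p_c(\cF)$ of a nontrivial increasing property is defined by $\mu_{p_c(\cF)}(\cF)=1/2$.

For $\cG\subseteq2^X$, let $\langle\cG\rangle$ consist of the sets that contain a member of $\cG$, and say that $\cG$ \emph{covers} $\cH$ if $\cH\subseteq\langle\cG\rangle$. The \emph{cost} of $\cH$ at density $q$ is
\[c_q(\cH)=\min\Big\{\sum_{U\in\cG}q^{|U|}:\cG\text{ covers }\cH\Big\}.\]
The \emph{expectation threshold} $q(\cF)$ is the largest $q$ with $c_q(\cF)\le1/2$; by the union bound, $q(\cF)\le p_c(\cF)$. We write $\ell(\cF)$ for the least integer $\ell\ge2$ such that every minimal member of $\cF$ has at most $\ell$ elements.

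Park and Pham \cite{PP} proved the conjecture of Kahn and Kalai \cite{KK} that $p_c(\cF)=O(q(\cF)\ln\ell(\cF))$. Bell \cite{Bell} then showed that density $O(q(\cF)\ln(\ell(\cF)/\eps))$ gives probability $1-\eps$. Our main theorem determines the asymptotically optimal constant in Bell's form of the result.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\cF$ be a nontrivial increasing property, let $0<\eps\le1/2$, and put $\lambda=\ln(\ell(\cF)/\eps)$. Then
\[\mu_p(\cF)\ge1-\eps\qquad\text{whenever}\qquad p\ge q(\cF)\big(2\lambda+C(\ln\lambda)^2\big).\]
In particular, as $\ell(\cF)\to\infty$,
\begin{equation}\label{pc}
p_c(\cF)\le(2+o(1))\,q(\cF)\ln\ell(\cF).
\end{equation}
\end{theorem}

The coefficient of $\lambda$ cannot be lowered. If $\cF$ consists of all nonempty subsets of an $n$-element set, then $q(\cF)=1/(2n)$ and $1-\mu_p(\cF)=(1-p)^n$. So for large $n$, probability $1-\eps$ requires $p\ge(2-o(1))q(\cF)\ln(1/\eps)$, and $\ln(1/\eps)\sim\lambda$ as $\eps\to0$.

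Earlier bounds are usually stated with logarithms to base $2$, in which the constant in \eqref{pc} is $2\ln2<1.39$. Bell \cite{Bell} obtained $p_c\le8q\log_2(2\ell)$, and showed that density $48q\log_2(\ell/\eps)$ gives probability $1-\eps$. Tran and Vu \cite{TV} lowered the coefficient of $q\log_2\ell$ to about $3.998$, which is $5.77$ for natural logarithms; their bound for small $\eps$ has the further term $96q\log_2(1/\eps)$. B.~Park and Vondr\'ak \cite{PV} proved $p_c\le4q\log_2(7\ell)$ and reported an unpublished constant $3.995$ due to Pham. All of these arguments shrink the sets in $\cF$ by a fixed factor in each of several independent rounds, and the last two papers suggest that this method cannot go much below $4$.

There has also been recent progress on the fractional relaxation of the problem, proposed by Talagrand \cite{Talagrand} and solved by Frankston, Kahn, Narayanan and J.~Park \cite{FKNP} following the sunflower bound of Alweiss, Lovett, Wu and Zhang \cite{ALWZ}. Li \cite{Li} proved the fractional discrete convexity conjecture, Fang and Wang \cite{FW} used his method to prove Talagrand's thinning conjecture, and a preprint of OpenAI \cite{OAI} shows that the fractional and integral expectation thresholds agree up to a constant factor. We use none of these results; in particular we cannot afford to lose a constant factor in passing to integral covers.

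We have not determined the best constant in \eqref{pc} itself. It is at least $1$, by the coupon collector example. Split $X$ into $\ell$ blocks of size $n\gg\ln\ell$, and let $\cF$ consist of the sets meeting every block. A uniformly random transversal contains any given $U$ with probability at most $n^{-|U|}$, so $q(\cF)\le1/n$, while $p_c(\cF)\sim(\ln\ell)/n$. We expect this example to be extremal, but have no proof.

\begin{conjecture}\label{conj}
As $\ell(\cF)\to\infty$, we have $p_c(\cF)\le(1+o(1))q(\cF)\ln\ell(\cF)$.
\end{conjecture}

Our proof keeps the fragments of Park and Pham and the change of variables by which they are counted. The new step replaces the independent rounds by a differential inequality for a relative entropy. This lets the count use all the points sampled so far, rather than only those of the current round. Information-theoretic and Bayesian proofs of the fractional statement were given by Rao \cite{Rao}, Tao \cite{Tao}, and Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ}. The formula we use for the derivative of the entropy is of a standard kind; see for example \cite{BT}.

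\medskip\noindent\textbf{Reformulation.} Fix $q\in(0,1)$ and attach to each element of $X$ an independent Poisson clock of rate $q$. Let $W_t$ be the set of elements whose clock has rung by time $t$, so that $W_t$ has law $\mu_{p_t}$ with $p_t=1-e^{-qt}$. (Bounds of this shape appear in \cite{PR,PV}.) A \emph{hypergraph} is a family of subsets of $X$, called \emph{edges}, and it is \emph{$\ell$-bounded} if no edge has more than $\ell$ elements. Section \ref{sec.proof} proves the following statement.

\begin{theorem}\label{thm:time}
There is an absolute constant $C$ with the following property. Let $\ell\ge2$, let $\cH$ be an $\ell$-bounded hypergraph with $c_q(\cH)\ge\phi\ge1/2$, let $0<\eps\le1/2$, and put $\lambda=\ln(\ell/\eps)$. Then
\[\pr(W_t\in\langle\cH\rangle)\ge1-\eps\qquad\text{whenever}\qquad t\ge2\ln\ell+\phi^{-1}\ln(1/\eps)+C(\ln\lambda)^2.\]
\end{theorem}

\begin{remark}
A hypergraph with $\phi/q$ singleton edges has $\pr(W_t\notin\langle\cH\rangle)=e^{-\phi t}$, so the coefficient $\phi^{-1}$ is optimal. One may take $\phi=1$ if $\cH$ supports a \emph{$q$-spread} probability measure, that is, a random edge $S$ with $\pr(S\supseteq U)\le q^{|U|}$ for all $U$.
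\end{remark}

\begin{proof}[Derivation of Theorem \ref{thm:main} from Theorem \ref{thm:time}]
Let $\cH$ consist of the minimal members of $\cF$, and let $q=q(\cF)$. The cost is a minimum of finitely many polynomials in $q$, so by continuity $c_q(\cH)=c_q(\cF)=1/2$. Apply Theorem \ref{thm:time} with $\phi=1/2$ and $t=2\lambda+C(\ln\lambda)^2$, and use $p\ge qt\ge p_t$. Taking $\eps=1/2$ gives \eqref{pc}.
\end{proof}

\noindent\textbf{Notation and conventions.} From now on $q$ is fixed and $c=c_q$. The cost is subadditive and at most $1$, and $c(\cH)\le c(\cG)$ if $\cG$ covers $\cH$. We abbreviate $A\cup\{x\}$ and $A\setminus\{x\}$ to $A+x$ and $A-x$. We write $\pi_t$ for the law of $W_t$, and set
\[\kappa_t=\frac{q}{e^{qt}-1}\le\frac1t,\qquad\psi(r)=r\ln r-r+1\quad(r\ge0).\]
Thus $\psi\ge0$, $\psi(1)=0$ and $\psi(0)=\psi(e)=1$. Note that $\ln\lambda\ge\ln\ln4>0$, so absolute constants can be absorbed into $O(\ln\lambda)$.

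\section{Proof of Theorem \ref{thm:time}}\label{sec.proof}

We begin with an outline. Given an edge $S$ and the points $V$ sampled so far, we choose $T\subseteq S$ so that $Y=V\cup T$ contains an edge. We make this choice to minimize the relative entropy of $Y$ with respect to the product measure, plus the expected total of some random prices on the elements of $T$. Call the minimum $\Psi$.

Optimality forces each element of $T$ to be visible in $Y$: deleting it either destroys every edge in $Y$ or substantially increases the density of $Y$. A weighted version of the Park--Pham count then bounds $\Psi$ in terms of the visible elements. The same elements produce entropy dissipation as new points arrive. Comparing the two effects gives roughly $\Psi'\le-\Psi/2$, so that after time $2\ln\ell$ the set $T$ is very small. Two simpler stages finish the proof.

Section \ref{subsec.cover} collects the facts we need about fragments and covers, Section \ref{subsec.entropy} contains the entropy argument, and Section \ref{subsec.iteration} puts the three stages together.

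\subsection{Fragments and covers}\label{subsec.cover}

Let $\cG$ be an $\ell$-bounded hypergraph. A \emph{fragment} of a set $W$ (with respect to $\cG$) is a set $T\subseteq X\setminus W$ with $W\cup T\in\langle\cG\rangle$. Let $\cM(\cG,W)$ be the family of fragments that are minimal under inclusion. Every edge $S$ contains the fragment $S\setminus W$, so $\cM(\cG,W)$ covers $\cG$. We write $k(S,W)$ for the least size of a fragment of $W$ contained in $S$.

For $Y\in\langle\cG\rangle$ put $\piv(Y)=\{x\in Y:Y-x\notin\langle\cG\rangle\}$, and otherwise put $\piv(Y)=\emptyset$. The set $\piv(Y)$ lies in every edge contained in $Y$, so $|\piv(Y)|\le\ell$. A fragment $T$ of $W$ is minimal exactly when $T\subseteq\piv(W\cup T)$. Also,
\begin{equation}\label{shift}
\pi_t(B)\,q^{|U|}=\pi_t(B\cup U)\,\kappa_t^{|U|}\qquad\text{if }B\cap U=\emptyset.
\end{equation}
Summing first over the union of $W_t$ and $T$, we get
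\begin{equation}\label{count}
\E\sum_{\substack{T\in\cM(\cG,W_t)\\|T|=i}}q^{|T|}=\kappa_t^i\,\E\Big[\binom{|\piv(W_t)|}{i};\ W_t\in\langle\cG\rangle\Big]\le t^{-i}\binom{\ell}{i}.
\end{equation}
This is the count of \cite{PP}, in the product form used in \cite{PV}. It already gives the correct rate of decay when the edges are small.

\begin{lemma}\label{lem.tail}
If $\cG$ is $j$-bounded and $c(\cG)\ge\phi>0$, then for $s\ge1$,
\[\pr(W_s\notin\langle\cG\rangle)\le\exp\big(-\phi(s-1-j\ln s)\big).\]
\end{lemma}

\begin{proof}
Let $u(s)$ be this probability and let $b=|\piv(W_s)|\le j$. If $W_s\notin\langle\cG\rangle$, then $\cM(\cG,W_s)$ is a cover of $\cG$ by nonempty sets. Hence \eqref{count} gives
\[\phi\,u(s)\le\E[(1+\kappa_s)^b-1]\le e^{j/s}\kappa_s\,\E b.\]
On the other hand, $-u'(s)$ is $q$ times the expected number of minimal fragments of size $1$, which by \eqref{count} equals $\kappa_s\E b$. So $-u'(s)\ge\phi(1-j/s)u(s)$, and we integrate from $1$ to $s$.
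\end{proof}

The \emph{fractional cost} $c^*(\cB)$ of a hypergraph $\cB$ is the minimum of $\sum_Uz_Uq^{|U|}$ over weights $z_U\ge0$ with $\sum_{U\subseteq S}z_U\ge1$ for all $S\in\cB$. By linear programming duality, $c^*(\cB)$ is also the largest total mass of a measure $\nu$ on $\cB$ satisfying
\begin{equation}\label{spread}
\nu(\{S:S\supseteq U\})\le q^{|U|}\qquad\text{for all }U\subseteq X.
\end{equation}
To return to integral covers we use ordinary randomized rounding.

\begin{lemma}\label{lem.round}
For every $R>0$ we have $c(\cB)\le R\,c^*(\cB)+e^{-R}\sum_{S\in\cB}q^{|S|}$.
\end{lemma}

\begin{proof}
Take optimal weights $z_U$, and choose each $U$ independently with probability $1-e^{-Rz_U}\le Rz_U$. Each $S\in\cB$ contains no chosen set with probability at most $e^{-R}$. The chosen sets and the uncovered edges together form a cover, and its expected weight is at most the stated bound.
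\end{proof}

\subsection{The entropy estimate}\label{subsec.entropy}

The following is the main lemma. It allows the edge $S$ to depend on the random set $W$, which is what will let us apply Lemma \ref{lem.round}.

\begin{lemma}\label{lem.key}
Let $\cG$ be $\ell$-bounded and let $L\ge25$. Let $(S,W)$ be a random pair with $S\in\cG$ and $W\subseteq X$, such that
\begin{equation}\label{hyp}
\pr(W=Z,\ S\supseteq U)\le e^D\,\pi_L(Z)\,q^{|U|}\qquad\text{for all }Z,U\subseteq X.
\end{equation}
Then $\E\,k(S,W)\le\sqrt L\,\big(D+50L^3e^{-L/2}\ell\big)$.
\end{lemma}

We set up the proof and then give it in three propositions.

Given $(S,W)$, assign to the elements of $W$ independent times with density $qe^{-q\sigma}/p_L$ on $0\le\sigma\le L$. Let $V_t$ be the set of elements of $W$ whose time is at most $t$. If $W$ had law $\pi_L$, then $(V_t,W)$ would have the law of $(W_t,W_L)$. Therefore \eqref{hyp} implies
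\begin{equation}\label{hyp2}
\pr(V_t=B,\ W=Z,\ S\supseteq U)\le e^D\,\pr(W_t=B,\ W_L=Z)\,q^{|U|}.
\end{equation}

Independently of all this, give the elements of $X$ independent \emph{prices} $\eta_x$, each with density $\gamma y$ on $L^{-1/2}\le y\le1$, where $\gamma=2/(1-1/L)$. Write $\eta(T)=\sum_{x\in T}\eta_x$. Since $\int_0^\theta ye^y\,dy=\psi(e^\theta)$,
\begin{equation}\label{price}
\E[e^{\eta_x};\ \eta_x\le\theta]\le\gamma\,\psi(e^\theta)\qquad(0\le\theta\le1).
\end{equation}

A \emph{selection at time} $t\in(0,L)$ is a rule that looks at $(S,W,V_t,\eta)$ and returns a fragment $T$ of $V_t$ with $T\subseteq S$. It may use fresh randomness. Given a selection, put
\[Y=V_t\cup T,\qquad\rho(A)=\frac{\pr(Y=A)}{\pi_t(A)},\qquad h_x(A)=\frac{\pr(x\in W\mid Y=A)}{p_{L-t}}\quad(x\notin A),\]
with $h_x(A)=1$ when $\rho(A)=0$. The \emph{value} of the selection is
\[\E[\ln\rho(Y)+\eta(T)].\]
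The first term is the relative entropy of the law of $Y$ with respect to $\pi_t$, and so is nonnegative. Let $\Psi(t)$ be the least value of a selection at time $t$.

This minimum is attained, and $\Psi$ is continuous. Indeed, a selection is specified by the probabilities, as functions of $\eta$, with which it returns each $T$ for each triple $(S,W,V_t)$. These functions range over a weak-$*$ compact set that does not depend on $t$. The value is a continuous function of $t$ and of finitely many weak-$*$ continuous linear functionals of them.

The first proposition is the weighted count. The second term on its left side measures how much $Y$ reveals about the points still to arrive.

\begin{prop}\label{prop.count}
Fix a selection at time $t$. Suppose that $\theta_x(A)\in[0,1]$ are nonrandom numbers, defined for $x\in A\subseteq X$, such that almost surely $\eta_x\le\theta_x(Y)$ for all $x\in T$. Then
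\[\E[\ln\rho(Y)+\eta(T)]+(L-t)\,q\,\E\sum_{x\notin Y}\psi(h_x(Y))\le D+\gamma\kappa_t\,\E\sum_{x\in Y}\psi\big(e^{\theta_x(Y)}\big).\]
\end{prop}

\begin{proof}
Write $p=p_{L-t}$, and define
\[f(A)=\prod_{x\in A}\Big(1+\gamma\kappa_t\psi\big(e^{\theta_x(A)}\big)\Big),\qquad
g(A,Z)=\prod_{x\in Z\setminus A}h_x(A)\prod_{x\notin Z\cup A}\frac{1-p\,h_x(A)}{1-p}.\]
For disjoint sets $B,U$ with union $A$, let
\[\xi(B,U,Z)=\frac{\rho(A)\,g(A,Z)}{f(A)}\prod_{x\in U}e^{\eta_x}\mathbf 1\{\eta_x\le\theta_x(A)\}.\]
Since $T\subseteq S\setminus V_t$ and $\xi\ge0$, we get from \eqref{hyp2} that
\[\E\,\xi(V_t,T,W)\le\E\sum_{U\subseteq S\setminus V_t}\xi(V_t,U,W)\le e^D\,\E\sum_{U\subseteq X\setminus W_t}q^{|U|}\,\xi(W_t,U,W_L).\]
Given $W_t=B$, the elements outside $B$ belong to $W_L$ independently with probability $p$, so $g(B\cup U,W_L)$ has conditional mean $1$. Averaging over the prices with \eqref{price}, and then using \eqref{shift}, we bound the right side by
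\[e^D\sum_{A}\frac{\pi_t(A)\rho(A)}{f(A)}\sum_{U\subseteq A}\ \prod_{x\in U}\gamma\kappa_t\psi\big(e^{\theta_x(A)}\big)=e^D.\]
By assumption the indicators in $\xi(V_t,T,W)$ equal $1$ almost surely. Jensen's inequality therefore gives
\[\E[\ln\rho(Y)+\eta(T)]+\E\ln g(Y,W)\le D+\E\ln f(Y).\]

We bound $\ln f$ using $\ln(1+z)\le z$. By the definition of $h_x$,
\[\E\ln g(Y,W)=\E\sum_{x\notin Y}d(h_x(Y)),\qquad d(h):=ph\ln h+(1-ph)\ln\frac{1-ph}{1-p}.\]
Since $(L-t)q=-\ln(1-p)$, it remains to check that $F(h)=d(h)+\ln(1-p)\psi(h)$ is nonnegative on $[0,1/p]$. We have $F(0)=F(1)=F'(1)=0$, and
\[hF''(h)=\frac{p}{1-ph}+\ln(1-p)\]
is increasing in $h$ and nonnegative at $h=1$. So for some $h_0\le1$, the function $F$ is concave on $[0,h_0]$ and convex on $[h_0,1/p]$. It is nonnegative on the second interval, where it lies above its tangent at $1$, and hence also on the first.
\end{proof}

The next proposition supplies the numbers $\theta_x(A)$ for an optimal selection. Define
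\[\theta(r)=\begin{cases}1&\text{if }r=0,\\0&\text{if }0<r\le1,\\\min(\ln r,1)&\text{if }r\ge1,\end{cases}\qquad\chi(r)=\psi\big(e^{\theta(r)}\big).\]

\begin{prop}\label{prop.opt}
For a selection of value $\Psi(t)$, almost surely every $x\in T$ satisfies $\eta_x\le\theta\big(\rho(Y-x)/\rho(Y)\big)$.
\end{prop}

\begin{proof}
If $Y-x\notin\langle\cG\rangle$, then $\rho(Y-x)=0$ and there is nothing to prove. So it suffices to show that, for any $A$ and $x\in A$ with $A-x\in\langle\cG\rangle$, the event
\[\cE=\{Y=A,\ x\in T,\ \rho(A-x)<e^{\eta_x}\rho(A)\}\]
has probability zero. Suppose not. Change the selection by deleting $x$ from $T$ with probability $\delta$ whenever $\cE$ occurs. The result is again a selection, and the right derivative of its value at $\delta=0$ is
\[\E[\ln\rho(A-x)-\ln\rho(A)-\eta_x;\ \cE]\in[-\infty,0).\]
This contradicts optimality.
\end{proof}

\begin{prop}\label{prop.ode}
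Let $0<t\le L-24$ and put $a(t)=\frac12-\frac3{L-t}$. Then
\[\limsup_{\delta\downarrow0}\frac{\Psi(t+\delta)-\Psi(t)}{\delta}\le-a(t)\,\big(\Psi(t)-D\big).\]
\end{prop}

\begin{proof}
Fix an optimal selection $T$ at time $t$, and write $s=L-t$ and $a=a(t)\ge3/8$. All unmarked sums in this proof run over pairs $(A,x)$ with $x\notin A$. For such a pair we abbreviate
\[w=q\,\pi_t(A)=\kappa_t\,\pi_t(A+x),\qquad u=\rho(A),\qquad v=\rho(A+x),\qquad h=h_x(A).\]
In this notation, Propositions \ref{prop.count} and \ref{prop.opt} give
\begin{equation}\label{upper}
\Psi(t)-D\le\sum w\,\big(\gamma\,v\,\chi(u/v)-s\,u\,\psi(h)\big),
\end{equation}
where $v\chi(u/v)$ is read as $0$ if $v=0$.

The set $T\setminus V_{t+\delta}$ is a fragment of $V_{t+\delta}$ contained in $S$. Its conditional law given $(S,W,V_{t+\delta},\eta)$ defines a selection at time $t+\delta$, whose price is at most $\eta(T)$. Let $J(\delta)$ be the relative entropy of the law of $Y_\delta=Y\cup V_{t+\delta}$ with respect to $\pi_{t+\delta}$. Then
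\[\Psi(t+\delta)-\Psi(t)\le J(\delta)-J(0).\]

Given $(S,W,V_t,\eta,T)$, the elements of $W\setminus V_t$ enter $V_{t+\delta}$ independently with probability $p_\delta/p_s$. So given $Y=A$, we have $Y_\delta=A+x$ with probability $qh_x(A)\delta+O(\delta^2)$, and two or more elements are added with probability $O(\delta^2)$. If some pair has $v=0<uh$, then $J(\delta)$ contains a term of order $\delta\ln\delta$, so $J'(0)=-\infty$ and we are done. Otherwise the sets with $\rho=0$ have probability $O(\delta^2)$ under the law of $Y_\delta$, and contribute $o(\delta)$ to $J(\delta)$. As $\partial_t\ln\pi_t(A)=\kappa_t|A|-q|X\setminus A|$, we obtain
\begin{equation}\label{deriv}
\begin{split}
-J'(0)&=\E\Big[q\sum_{x\notin Y}h_x(Y)\ln\frac{\rho(Y)}{\rho(Y+x)}+\kappa_t|Y|-q|X\setminus Y|\Big]\\
&=\sum w\,\Big(uh\ln\frac uv+v-u\Big),
\end{split}
\end{equation}
where the logarithmic term is read as $0$ if $uh=0$.

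Put $\Lambda=as\ge9$. By \eqref{upper} and \eqref{deriv}, it is enough to show for each pair that
\begin{equation}\label{pair}
uh\ln\frac uv+v-u+\Lambda u\,\psi(h)\ge a\gamma\,v\,\chi(u/v).
\end{equation}
Since $s\le L$ and $\Lambda\ge3s/8$, we have
\begin{equation}\label{const}
a\gamma\le\frac{1-6/s}{1-1/s}\le1-\frac4s\le1-\frac3{2\Lambda}.
\end{equation}
If $u=0$, then \eqref{pair} says $v\ge a\gamma v$, which is true. If $v=0<u$, then $h=0$, and \eqref{pair} says $(\Lambda-1)u\ge0$.

Finally let $u,v>0$ and $r=u/v$. The left side of \eqref{pair} is minimized at $h=r^{-1/\Lambda}$, where it equals $vG(r)$ with
\[G(r)=1-r+\Lambda r\big(1-r^{-1/\Lambda}\big).\]
Here $G(1)=0$ and $G'(r)=(\Lambda-1)(1-r^{-1/\Lambda})$. Thus $G$ is nonnegative, and increasing for $r\ge1$. For $1\le r\le e$, the inequality $1-e^{-z}\ge z(1-z/2)$ gives
\[G'(r)\ge\Big(1-\frac1\Lambda\Big)\Big(1-\frac1{2\Lambda}\Big)\ln r\ge\Big(1-\frac3{2\Lambda}\Big)\psi'(r).\]
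Hence $G(r)\ge(1-\frac3{2\Lambda})\chi(r)$ for all $r>0$, and \eqref{pair} follows from \eqref{const}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.key}]
At time $1$, select any minimal fragment of $V_1$ contained in $S$. Then $T\subseteq\piv(Y)$, so Proposition \ref{prop.count} applies with $\theta_x(A)=\mathbf 1\{x\in\piv(A)\}$. It gives $\Psi(1)-D\le\gamma\ell$.

By Proposition \ref{prop.ode}, the continuous function $(\Psi(t)-D)\exp\big(\int_1^ta\big)$ is nonincreasing on $[1,L-24]$. Since $\gamma\le25/12$, it follows that
\[\Psi(L-24)-D\le\gamma\ell\,e^{-(L-25)/2}\Big(\frac{L-1}{24}\Big)^3\le50L^3e^{-L/2}\ell.\]
Let $T$ be an optimal selection at time $L-24$. Then $T\setminus W$ is a fragment of $W$ contained in $S$, and every price is at least $L^{-1/2}$. So
\[\E\,k(S,W)\le\E|T|\le\sqrt L\,\E\,\eta(T)\le\sqrt L\,\Psi(L-24).\qedhere\]
\end{proof}

\begin{remark}
The factor $2$ in front of $\ln\ell$ comes from the prices. To get decay at rate $a$ from this comparison, one needs $a\,\E[e^{\eta_x};\eta_x\le\theta]\le\psi(e^\theta)$ for $0\le\theta\le1$. For prices in $[0,1]$, integration by parts then forces $a\le\int_0^1\theta\,d\theta=1/2$. So changing the law of the prices will not prove Conjecture \ref{conj}.
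\end{remark}

We will use Lemma \ref{lem.key} in the following form.

\begin{lemma}\label{lem.bad}
Let $\cG$ be $\ell$-bounded, let $L\ge25$ and $m\ge0$, and put $\cB(Z)=\{S\in\cG:k(S,Z)>m\}$. Then
\[\E\,c^*(\cB(W_L))\le\exp\big(50L^3e^{-L/2}\ell-m/\sqrt L\big).\]
\end{lemma}

\begin{proof}
Call the left side $\beta$, and assume $\beta>0$. For each $Z$, take a measure $\nu_Z$ on $\cB(Z)$ that satisfies \eqref{spread} and has mass $c^*(\cB(Z))$. The pair $(S,W)$ with law
\[\pr(S=S_0,\ W=Z)=\pi_L(Z)\,\nu_Z(S_0)/\beta\]
satisfies \eqref{hyp} with $D=\ln(1/\beta)$, and it has $k(S,W)>m$ almost surely. Now apply Lemma \ref{lem.key} and rearrange.
\end{proof}

\subsection{Iteration}\label{subsec.iteration}

Let $\cH,\ell,\phi,\eps,\lambda$ be as in Theorem \ref{thm:time}. We repeatedly replace the current hypergraph by some of its fragments with respect to the set of elements whose clocks ring in a new interval of time. Such sets are independent for disjoint intervals, and an interval of length $t$ gives a copy of $W_t$. This preserves the following property, where $\tau$ is the time used so far:
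\begin{equation}\label{capture}
W_\tau\cup T\in\langle\cH\rangle\quad\text{for every edge $T$ of the current hypergraph.}
\end{equation}

\medskip\noindent\emph{Stage 1.} Set
\[L=2\ln\ell+25,\qquad R=\ell+2\lambda+5,\qquad m=\big\lceil\sqrt L\,(L^3+\ln R+2\lambda+5)\big\rceil.\]
Then $m=O(\lambda^4)$ and $50e^{-L/2}\ell\le1$. Let $\cH_0=\cM(\cH,W_1)$. This hypergraph is $\ell$-bounded and has $c(\cH_0)\ge\phi$, and by \eqref{count},
\[\E\sum_{S\in\cH_0}q^{|S|}\le2^\ell.\]

Let $W'$ be the set sampled during $(1,L+1]$. Let $\cH_1$ consist of the fragments of $W'$ with respect to $\cH_0$ that have size at most $m$, and let $\cB=\cH_0\setminus\langle\cH_1\rangle$. We apply Lemma \ref{lem.bad} conditionally on $\cH_0$, together with Lemma \ref{lem.round}, to get
\[\E\,c(\cB)\le R\,e^{L^3-m/\sqrt L}+e^{-R}2^\ell\le2e^{-2\lambda-5}\le\frac{\eps}{32\lambda}.\]
By subadditivity, $c(\cH_1)\ge\phi-c(\cB)$. So by Markov's inequality, with probability at least $1-\eps/2$,
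\begin{equation}\label{stage1}
c(\cH_1)\ge\phi-\frac1{16\lambda}.
\end{equation}
From now on we condition on the process up to time $L+1$ and assume \eqref{stage1}.

\medskip\noindent\emph{Stage 2.} This stage is the halving argument of \cite{PP,Bell}, with unsuccessful rounds repeated. Let $j_0=50+\lceil\log_2\lambda\rceil$, and let $I$ be the least nonnegative integer with $2^Ij_0\ge m$. Both $j_0$ and $I$ are $O(\ln\lambda)$.

For $i=I,I-1,\dots,1$ in turn, we hold a $j$-bounded hypergraph, where $j=2^ij_0$; the first of these is $\cH_1$. We sample for $64$ units of time, and call the round \emph{successful} if the minimal fragments $T$ of size greater than $j/2$ have $\sum q^{|T|}\le2^{-j}$. By \eqref{count}, this sum has mean at most $2^j64^{-j/2}=4^{-j}$. So a round fails with probability at most $2^{-j}\le2^{-100}$. After a failure we keep the same hypergraph and try again. After a success we pass to the minimal fragments of size at most $j/2$, which lowers the cost by at most $2^{-j}$.

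The total loss of cost is at most $2^{-j_0}\le1/(16\lambda)$. We therefore end with a $j_0$-bounded hypergraph $\cH_2$ satisfying
\[c(\cH_2)\ge\phi':=\phi-\frac1{8\lambda}\ge\frac38.\]
Let $N$ be the total number of rounds. Conditionally on the past, the number $N_i$ of rounds at level $i$ satisfies $\E\,e^{64N_i}\le e^{64}/(1-2^{-100}e^{64})\le e^{65}$. Hence
\begin{equation}\label{rounds}
\E\,e^{64N}\le e^{65I}.
\end{equation}

\medskip\noindent\emph{Stage 3.} Let $C'\ge10$ be a large absolute constant, and put
\[s=\phi^{-1}\ln(1/\eps)+C'(\ln\lambda)^2,\qquad t=L+1+s.\]
After Stage 2 the time remaining is $s-64N$. If the set sampled in this time contains an edge of $\cH_2$, then $W_t\in\langle\cH\rangle$ by \eqref{capture}. By Lemma \ref{lem.tail}, the conditional probability that $W_t\notin\langle\cH\rangle$ is at most
\[\exp\big(-\phi'(s-64N-1-j_0\ln s)\big).\]
This bound also holds when $s-64N<1$, since it then exceeds $1$. Averaging with \eqref{rounds} and using $\phi'\le1$, we find that the probability of failure given \eqref{stage1} is at most
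\begin{equation}\label{final}
\exp\big(-\phi's+1+j_0\ln s+65I\big).
\end{equation}

Since $\phi^{-1}\ln(1/\eps)\le2\lambda$, we have
\[\phi's\ge\ln(1/\eps)-\tfrac14+\tfrac38C'(\ln\lambda)^2.\]
Also $s\le(2+C')\lambda$, so $1+j_0\ln s+65I=O\big((\ln\lambda)^2\ln C'\big)$ with an absolute implied constant. Thus \eqref{final} is at most $\eps/2$ once $C'$ is large enough. Adding the probability that \eqref{stage1} fails, we conclude that $\pr(W_t\notin\langle\cH\rangle)\le\eps$ for
\[t=2\ln\ell+26+\phi^{-1}\ln(1/\eps)+C'(\ln\lambda)^2,\]
and hence for all larger $t$. This proves Theorem \ref{thm:time}. \qed

\end{document}
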